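# Rigidity of generalized ordered spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Zhuang and Zhang characterized the ordinals over which every finite-sheeted covering is trivial. We extend their characterization to all generalized ordered spaces, and from finite coverings to principal bundles with any discrete group. It follows in ZFC that such a space is hereditarily rigid if and only if it is hereditarily paracompact. We also determine the rigid generalized ordered spaces under $V=\mathbf L$ and the rigid subspaces of $\omega_2$ under semistationary reflection, and we show that finite products of rigid ordinals are rigid.

## 1. Introduction

We work in ZFC. Spaces are Hausdorff, groups are discrete, and limit ordinals are nonzero. $\mathrm{Cof}(\mu)$ is the class of ordinals of cofinality $\mu$.

The continuous open $k$-to-one maps onto a space $X$ are exactly its $k$-sheeted coverings [V, Proposition 1]. Write $R_k(X)$ if all of them are trivial. Following Velichko [V], call $X$ *rigid* if $R_k(X)$ holds for every positive integer $k$. Write $H^1(X;G)=1$ if every principal $G$-bundle over $X$ is trivial, that is, has a continuous section. Thus $R_k(X)$ is equivalent to $H^1(X;\mathrm{Sym}(k))=1$.

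### Previous results

Velichko proved that Euclidean spaces and zero-dimensional Lindelöf spaces are rigid. He asked about $\omega_1$, about subspaces and about products.

Zhou, Zhuang and Zhang [ZZZ, Theorem 5.1] proved that, for a limit ordinal $\alpha$,
$$\alpha\text{ is rigid}\iff R_2(\alpha)\iff \mathrm{CU}_2(\alpha).$$
Here $\mathrm{CU}_2(\alpha)$ says that whenever functions $f_\xi:\xi\to2$ $(\xi<\alpha)$ agree pairwise modulo finite sets, a single function agrees with each of them modulo a finite set. They showed that this depends only on $\operatorname{cf}\alpha$, and that neither $\omega_1$ nor the Sorgenfrey plane is rigid.

Earlier, Bergfalk and Lambie-Hanson [BL] identified the abelian Čech cohomology of ordinals with groups of coherent families. They showed that $\check H^1(\kappa)$ vanishes for weakly compact $\kappa$, and that in $\mathbf L$ it vanishes for no other regular uncountable $\kappa$. It vanishes for all regular $\kappa\ge\omega_2$ under the $P$-ideal dichotomy (Todorcevic; see [BL]) and after the Lévy collapse of a strongly compact cardinal [BL]. Li [L] derives its vanishing from a partition hypothesis. These results concern ordinals, and not their arbitrary subspaces or other ordered spaces.

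### New results

A *GO-space* is a subspace of a linearly ordered topological space, with the inherited order. We need two definitions.

**Coherence on a stationary set.** Let $\kappa$ be regular and uncountable, and let $S\subseteq\kappa$ be a stationary set of limit ordinals. Write $f=_\delta g$ if $f$ and $g$ agree on $[\rho,\delta)$ for some $\rho<\delta$. A family $\langle f_\delta:\delta\in S\rangle$ with $\operatorname{dom}f_\delta=\delta$ is

- *coherent* if $f_\gamma=_\delta f_\delta$ for all $\delta<\gamma$ in $S$;
- *trivial* if some function $f$ on $\kappa$ satisfies $f=_\delta f_\delta$ for all $\delta\in S$.

Let $\mathrm{CU}(S)$ say that every coherent $\{0,1\}$-valued family on $S$ is trivial. We show in Section 2 that this depends only on $S$ modulo nonstationary sets.

**Ends.** An *end* of a GO-space $X$ is a nonempty closed initial segment $J$ with no greatest element, either for the given order or for its reverse. We use the notation of the first case. Ends are clopen. Let $\kappa=\operatorname{cf}J$, and take a strictly increasing cofinal sequence $\langle x_\xi:\xi<\kappa\rangle$ in $J$. For limit $\delta<\kappa$ put $J_\delta=\bigcup_{\xi<\delta}(\leftarrow,x_\xi)$. The *trace* of $J$ is
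$$S(J)=\{\delta<\kappa:\ \delta\text{ is a limit and }J_\delta\text{ is not closed}\}.$$
If $\kappa>\omega$, any two such sequences give the same $J_\delta$ for club many $\delta$. Call $J$ *stationary* if $\kappa>\omega$ and $S(J)$ is stationary. Call it *essential* if it is stationary and no ray $J\cap[b,\to)$ with $b\in J$ is connected.

**Theorem A.** *For a GO-space $X$ the following are equivalent.*

1. *$X$ is rigid.*
2. *$R_k(X)$ holds for some $k\ge2$.*
3. *$H^1(X;G)=1$ for some nontrivial group $G$.*
4. *$H^1(X;G)=1$ for every group $G$.*
5. *$\mathrm{CU}(S(J))$ holds for every essential end $J$ of $X$.*

If $X$ is a set of ordinals, its essential ends are the sets $X\cap\alpha$ such that $\alpha\notin X$, $\operatorname{cf}\alpha>\omega$, and $X\cap\alpha$ is stationary in $\alpha$. The trace is the copy of $X\cap\alpha$ in $\operatorname{cf}\alpha$.

In particular, an ordinal of uncountable cofinality $\kappa$ has one essential end, whose trace is the set $\mathrm{Lim}(\kappa)$ of limit ordinals below $\kappa$. Every infinite subset of an ordinal $\delta$ has a limit point $\le\delta$, so $\mathrm{CU}(\mathrm{Lim}(\kappa))$ is just $\mathrm{CU}_2(\kappa)$. This case of Theorem A is the characterization in [ZZZ]. For general $S$, coherent functions can differ on large sets, and the answer need not be determined by $\kappa$.

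**Theorem B.** *Let $X$ be a GO-space.*

(a) *Every subspace of $X$ is rigid if and only if every subspace of $X$ is paracompact.*

(b) *If $X$ is first countable, it is rigid if and only if it has no essential end. Hence a first countable totally disconnected GO-space is rigid if and only if it is paracompact, and a subset of $\omega_1$ is rigid if and only if it is nonstationary.*

(c) *If every essential end has weakly compact cofinality, then $X$ is rigid. If $X$ is rigid, the cofinality of every essential end is weakly compact in $\mathbf L$. Under $V=\mathbf L$ this characterizes the rigid GO-spaces.*

The semistationary reflection principle SSR is recalled in Section 5. It follows from Martin's Maximum [FMS] and from Rado's Conjecture [D].

**Theorem C.** *Assume SSR. If $\kappa\ge\omega_2$ and $S\cap\mathrm{Cof}(\omega)$ is stationary in $\kappa$, then $\mathrm{CU}(S)$ holds. Consequently every ordinal of cofinality other than $\omega_1$ is rigid, and a set $X\subseteq\omega_2$ is rigid if and only if both of the following hold:*

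- *$X$ contains every $\alpha<\omega_2$ of cofinality $\omega_1$ such that $X\cap\alpha$ is stationary in $\alpha$;*
- *if $X$ is stationary in $\omega_2$, then so is $X\cap\mathrm{Cof}(\omega)$.*

Having arbitrary groups in Theorem A also lets us answer Velichko's product question positively for ordinals.

**Theorem D.** *A finite product of nonzero ordinals is rigid if and only if each factor is rigid. The same holds for products of at most $\aleph_1$ nonzero ordinals, only finitely many of which have cofinality $\omega$.*

## 2. Reduction to two values

In this section $\kappa$ is regular and uncountable, and $S\subseteq\mathrm{Lim}(\kappa)$ is stationary.

**Lemma 2.1.** *Let $\langle f_\delta:\delta\in S\rangle$ be coherent.*

(a) *If $f$ trivializes the family, there are $\rho<\kappa$ and a stationary $T\subseteq S\setminus(\rho+1)$ such that $f=f_\gamma$ on $[\rho,\gamma)$ for all $\gamma\in T$.*

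(b) *Suppose $h$ is a function on $[\rho,\kappa)$, where $\rho<\kappa$, and for every $\alpha<\kappa$ some $f_\gamma$ with $\gamma\ge\alpha$ agrees with $h$ on $[\rho,\alpha)$. Then the family is trivial.*

(c) *If its restriction to a stationary $T\subseteq S$ is trivial, then the family is trivial. Hence $\mathrm{CU}(T)$ implies $\mathrm{CU}(S)$.*

*Proof.* Part (a) is Fodor's lemma. For (b), take $\gamma_0\in S$ above $\rho$ and put $f=(f_{\gamma_0}\restriction\rho)\cup h$. Let $\delta\in S$. If $\delta\le\rho$, then $f=_\delta f_{\gamma_0}=_\delta f_\delta$. If $\delta>\rho$, apply the hypothesis with $\alpha=\delta$. Part (c) follows from (a) and (b). ∎

The next lemma is the main combinatorial step. We describe $f_\gamma$ by recording intervals on which it copies earlier members of the family. The record is arranged so that changing $f_\gamma$ below $\rho$ changes only finitely many entries above $\rho$.

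**Lemma 2.2.** *Assume $\mathrm{CU}(S)$, and let $C\subseteq\kappa$ be club. Then every coherent family $\langle f_\delta:\delta\in S\cap C\rangle$, with arbitrary values, is trivial.*

*Proof.* For $\gamma\in S\setminus C$ put $f_\gamma=f_{\gamma'}\restriction\gamma$, where $\gamma'$ is the next element of $S\cap C$. Then $f_\gamma=_\delta f_\delta$ whenever $\delta\in S\cap C$ and $\delta<\gamma\in S$.

Let $D$ be the stationary set of those $\zeta\in S\cap C$ that are closed under ordinal addition. Call $[\zeta,\zeta+\zeta)$ the *block* of $\zeta\in D$. Each block lies below the next element of $D$.

Let $\gamma\in S$ and $\xi<\gamma$. Call $\zeta$ *good for* $(\xi,\gamma)$ if
$$\zeta\in D,\qquad \xi<\zeta<\gamma,\qquad f_\gamma=f_\zeta\text{ on }[\xi,\zeta).$$
Let $\pi_\gamma(\xi)$ be the least such $\zeta$, if there is one. This partial function has the following property:
$$\pi_\gamma[\rho]\setminus\rho\ \text{ is finite for every }\rho<\gamma. \tag{1}$$
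Indeed, if $\xi<\xi'<\rho\le\pi_\gamma(\xi)$, then $\pi_\gamma(\xi)$ is good for $(\xi',\gamma)$, so $\pi_\gamma(\xi')\le\pi_\gamma(\xi)$. Thus $\pi_\gamma$ is nonincreasing on $\{\xi<\rho:\pi_\gamma(\xi)\ge\rho\}$, and takes finitely many values there.

For $\zeta\in\operatorname{ran}\pi_\gamma$ let $m_\gamma(\zeta)=\min\pi_\gamma^{-1}\{\zeta\}<\zeta$, and put
$$H_\gamma=\{\zeta+m_\gamma(\zeta):\zeta\in\operatorname{ran}\pi_\gamma\}.$$
This set has at most one point in each block and no other points. Let $h_\gamma:\gamma\to2$ be the characteristic function of $H_\gamma\cap\gamma$.

*The family $\langle h_\gamma:\gamma\in S\rangle$ is coherent.* Let $\delta<\gamma$ be in $S$. If $\sup(D\cap\delta)<\delta$, then at most one block meets $[\sup(D\cap\delta),\delta)$. So $h_\delta$ and $h_\gamma$ both vanish on a final segment of $\delta$.

Otherwise $\delta\in C$, and $f_\gamma=f_\delta$ on some $[\rho,\delta)$ with $\rho<\delta$. For $\rho\le\xi<\zeta<\delta$ we then have $\pi_\gamma(\xi)=\zeta$ if and only if $\pi_\delta(\xi)=\zeta$. By (1), there is $\sigma\in D\cap(\rho,\delta)$ above every element of $(\pi_\gamma[\rho]\cup\pi_\delta[\rho])\cap\delta$. Hence $\pi_\gamma^{-1}\{\zeta\}=\pi_\delta^{-1}\{\zeta\}$ for all $\zeta\in D\cap[\sigma,\delta)$. So $h_\gamma=h_\delta$ on $[\sigma,\delta)$.

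*Decoding.* By $\mathrm{CU}(S)$ and Lemma 2.1(a), applied on $D$, there are $H\subseteq\kappa$, $\rho<\kappa$ and a stationary $T\subseteq D$ with
$$H\cap[\rho,\gamma)=H_\gamma\cap[\rho,\gamma)\qquad(\gamma\in T).$$
Consider all the functions $f_\zeta\restriction[\mu,\zeta)$ with $\zeta\in D\setminus\rho$, $\mu<\zeta$ and $\zeta+\mu\in H$. For any $\gamma\in T$ above $\zeta$ we have $\mu=m_\gamma(\zeta)$, so this function is contained in $f_\gamma$. These functions are therefore pairwise compatible. Let $f$ be a function on $\kappa$ extending all of them.

Let $\delta\in D$ with $\delta>\rho$. Take $\gamma\in T$ above $\delta$, and $\rho'\in[\rho,\delta)$ such that $f_\gamma=f_\delta$ on $[\rho',\delta)$. Let $\xi\in[\rho',\delta)$. Then $\delta$ is good for $(\xi,\gamma)$, so $\zeta=\pi_\gamma(\xi)$ exists. We have $m_\gamma(\zeta)\le\xi<\zeta$ and $\zeta+m_\gamma(\zeta)\in H$. Therefore
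$$f(\xi)=f_\zeta(\xi)=f_\gamma(\xi)=f_\delta(\xi).$$
So the original family is trivial on $D\setminus(\rho+1)$, and Lemma 2.1(c) applies. ∎

By Lemmas 2.1(c) and 2.2, $\mathrm{CU}(S)$ is equivalent to $\mathrm{CU}(S\cap C)$ for every club $C$. Thus condition (5) of Theorem A does not depend on the cofinal sequences used.

## 3. Proof of Theorem A

Sections are always continuous, and $G$ acts on bundles on the right. Two sections over the same subspace differ by a locally constant $G$-valued function. The property $H^1(\,\cdot\,;G)=1$ passes to topological sums and, by pulling back bundles, to retracts.

Let $J$ be an end with cofinal sequence $\langle x_\xi:\xi<\kappa\rangle$ and trace $S$. We record three elementary facts.

**(E1)** Let $\delta\in S$ and $y\in\overline{J_\delta}\setminus J_\delta$. Then $y=\min(X\setminus J_\delta)$, and every neighborhood of $y$ contains some $[x_\rho,y]$ with $\rho<\delta$. Replacing $x_\delta$ by $y$ changes none of the sets $J_\varepsilon$. We always assume that this replacement has been made.

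**(E2)** Let $\kappa_S$ be the GO-space obtained from $\kappa$ by making every point outside $S$ isolated. Then $\xi\mapsto x_\xi$ embeds $\kappa_S$ in $X$. Continuity follows from (E1). The map is an order embedding, and for a limit $\delta\notin S$ the open set $(\leftarrow,x_{\delta+1})\setminus J_\delta$ isolates $x_\delta$ in the image.

**(E3)** If $\kappa>\omega$ and $S$ is nonstationary, then $J$ has a partition into clopen sets that are bounded above in $J$. To see this, take a club $C\subseteq\mathrm{Lim}(\kappa)\setminus S$. Use $J_{\min C}$ and the sets $J_{\delta'}\setminus J_\delta$ for consecutive $\delta<\delta'$ in $C$.

**Lemma 3.1.** *If $J$ is essential, its cofinal sequence can be chosen so that the copy of $\kappa_S$ in (E2) is a retract of $X$.*

*Proof.* We first show that every $b\in J$ lies in a clopen initial segment $K\subsetneq J$. The ray $Y=J\cap[b,\to)$ has a proper relatively clopen subset $U$ containing $b$. Put
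$$K=(\leftarrow,b)\cup\{y\in Y:[b,y]\subseteq U\}.$$
This is a proper initial segment of $J$, and it is open because $X$ has a base of convex sets. If $y\in J\setminus K$, pick $z\in[b,y]\setminus U$. When $z<y$, the neighborhood $(z,\to)$ of $y$ misses $K$. When $z=y$, the neighborhood $(J\cap(b,\to))\setminus U$ misses $K$. So $K$ is closed.

Now recursively choose a strictly increasing cofinal sequence as in (E1), together with clopen initial segments $K_\xi\subsetneq J$, so that $x_\xi\in K_\xi$ and $x_{\xi+1}\notin K_\xi$. Define $r(x)=\min\{\xi:x\in K_\xi\}$ for $x\in J$, and $r(x)=0$ otherwise. Then $r(x_\xi)=\xi$. The sets
$$r^{-1}\{0\}=K_0\cup(X\setminus J)\qquad\text{and}\qquad r^{-1}(\rho,\xi]=K_\xi\setminus K_\rho$$
are open. For a limit $\delta\notin S$, so is $r^{-1}\{\delta\}=K_\delta\setminus J_\delta$. Thus $r:X\to\kappa_S$ is continuous. ∎

The implications (4)⇒(1)⇒(2)⇒(3) are immediate.

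### (3) implies (5)

By Lemma 3.1 it suffices to derive $\mathrm{CU}(S)$ from $H^1(\kappa_S;G)=1$. Fix $a\in G\setminus\{1\}$ and a coherent family of functions $f_\gamma:\gamma\to2$ $(\gamma\in S)$. Define $F_\gamma:\gamma\to G$ by $F_\gamma(\xi+1)=a^{f_\gamma(\xi)}$, with value $1$ at $0$ and at limit ordinals.

Let $\gamma,\gamma'\in S$. The functions $F_\gamma$ and $F_{\gamma'}$ agree on a neighborhood of each point of $S$ in their common domain, and all other points of $\kappa_S$ are isolated. So the functions $F_\gamma^{-1}F_{\gamma'}$ form a locally constant cocycle on the open cover $\{[0,\gamma):\gamma\in S\}$.

The corresponding bundle is trivial. Hence there are locally constant $v_\gamma:[0,\gamma)\to G$ with $F_\gamma^{-1}F_{\gamma'}=v_\gamma v_{\gamma'}^{-1}$. The functions $F_\gamma v_\gamma$ are then restrictions of a single function $u:\kappa\to G$.

For $\delta<\gamma$ in $S$ we have $v_\gamma(\delta)=u(\delta)$ and $F_\gamma=_\delta F_\delta$. Therefore
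$$u(\xi)=F_\delta(\xi)\,u(\delta)\quad\text{for all sufficiently large }\xi<\delta.$$
By Fodor's lemma there are $\rho$ and a stationary $T\subseteq S\setminus(\rho+1)$ such that this holds on $[\rho,\delta)$ for all $\delta\in T$. For $\delta<\gamma$ in $T$ we get $u(\delta)=F_\gamma(\delta)u(\gamma)=u(\gamma)$. So $u$ has a constant value $c$ on $T$.

Put $f(\xi)=0$ if $u(\xi+1)=c$, and $f(\xi)=1$ otherwise. Then $f=f_\delta$ on $[\rho,\delta)$ for all $\delta\in T$. By Lemma 2.1(c), the family is trivial.

### (5) implies (4)

Let $P$ be a principal $G$-bundle over $X$. Sections over two closed sets that meet in a single point can be pasted, after translating one of them by an element of $G$.

Write $x\sim y$ if $P$ has a section over the closed interval between $x$ and $y$. By pasting and local triviality, this is an equivalence relation with convex open classes. The classes are therefore clopen, and it suffices to find a section over each class $K$. Fix $a\in K$. By symmetry and pasting, it suffices to treat $K^+=K\cap[a,\to)$.

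If $K^+$ has a greatest element, we are done. Otherwise $J=(\leftarrow,a]\cup K^+$ is an end. Choose its cofinal sequence $\langle x_\xi:\xi<\kappa\rangle$ with $x_0=a$, and let $S$ be the trace. There is a section over every $[a,y]$ with $y\in K^+$.

*Case 1: $\kappa=\omega$.* Successively paste sections over the intervals $[x_n,x_{n+1}]$.

*Case 2: $\kappa>\omega$ and $S$ is nonstationary.* Choose a section over the intersection of $K^+$ with each piece of the partition in (E3).

*Case 3: some ray $J\cap[b,\to)$ is connected.* Closed intervals in a GO-space are retracts, so all convex subsets of this ray are connected. We may thus assume $b\ge a$. Fix $p\in P$ over $b$. For each $y\ge b$ in $J$ there is exactly one section over $[b,y]$ through $p$. The union of these sections is a section over the ray. Paste it to a section over $[a,b]$.

*Case 4: $J$ is essential.* For each $\delta\in S$ choose a section $s_\delta$ over $[a,x_\delta]$. For $0<\zeta<\kappa$, define an equivalence relation on the sections over $[a,x_\zeta]$ by
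$$s\approx_\zeta t\iff s=tg\text{ on }[x_\eta,x_\zeta]\text{ for some }\eta<\zeta\text{ and }g\in G.$$
Put $f_\delta(0)=0$. For $0<\zeta<\delta$, let $f_\delta(\zeta)$ be the $\approx_\zeta$-class of $s_\delta\restriction[a,x_\zeta]$.

If $\delta<\gamma$ are in $S$, then by (E1) the sections $s_\delta$ and $s_\gamma$ differ by a constant on some $[x_\eta,x_\delta]$ with $\eta<\delta$. So $f_\gamma=_\delta f_\delta$, and the family is coherent. By Lemma 2.2 it is trivial. Lemma 2.1(a) gives $\rho$ and an unbounded $T\subseteq S\setminus(\rho+1)$ such that $f_\delta=f_\gamma$ on $[\rho,\delta)$ for all $\delta<\gamma$ in $T$.

Translate the sections $s_\delta$ $(\delta\in T)$ so that they all agree at $x_\rho$. This does not change the functions $f_\delta$. For $\delta<\gamma$ in $T$ we show, by induction on $\zeta\in[\rho,\delta)$, that $s_\delta=s_\gamma$ on $[x_\rho,x_\zeta]$.

The case $\zeta=\rho$ holds by the normalization. For $\zeta>\rho$ there are $\eta\in[\rho,\zeta)$ and $g\in G$ with $s_\delta=s_\gamma g$ on $[x_\eta,x_\zeta]$. By induction the two sections agree on $[x_\rho,x_\eta]$. Evaluating at $x_\eta$ gives $g=1$, which completes the step.

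Thus the sections $s_\delta\restriction[x_\rho,x_\delta)$, $\delta\in T$, are compatible. Their domains form a relatively open cover of $J\cap[x_\rho,\to)$. Paste their union to a section over $[a,x_\rho]$. This proves Theorem A. ∎

## 4. Proof of Theorem B

We use the classical criterion for paracompactness (see [EL]), and recall its proof in our notation.

**Lemma 4.1.** *A GO-space is paracompact if and only if it has no stationary end.*

*Proof.* Suppose $J$ is stationary, and consider an open refinement of the cover $\{(\leftarrow,x_\xi):\xi<\kappa\}$ of $J$. By (E1) and Fodor's lemma, some $x_\rho$ lies in infinitely many members of the refinement. So the closed subspace $J$ is not paracompact.

Conversely, suppose there is no stationary end, and fix an open cover. Call a set *small* if it is a locally finite union of sets each contained in a member of the cover. Write $x\sim y$ if the closed interval between $x$ and $y$ is small. The classes are convex and clopen. The decompositions in Cases 1 and 2 above show that each class is small. So the cover has a locally finite refinement by arbitrary sets. By Michael's theorem, a regular space in which every open cover has such a refinement is paracompact. ∎

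A set $S\subseteq\kappa$ *reflects* at $\alpha<\kappa$ if $\operatorname{cf}\alpha>\omega$ and $S\cap\alpha$ is stationary in $\alpha$. The family in the next proof records the last step of Todorcevic's minimal walks [T].

**Lemma 4.2.** *If a stationary set $S\subseteq\mathrm{Lim}(\kappa)$ reflects nowhere, then $\mathrm{CU}(S)$ fails.*

*Proof.* For each limit $\gamma<\kappa$ choose a closed unbounded $C_\gamma\subseteq\gamma$ disjoint from $S$. When $\operatorname{cf}\gamma=\omega$, use an $\omega$-sequence of successor ordinals. Put $C_{\beta+1}=\{\beta\}$. Define $f_\gamma:\gamma\to\kappa$ recursively by
$$f_\gamma(\xi)=\begin{cases}\gamma&\text{if }\xi\in C_\gamma,\\ f_{\min(C_\gamma\setminus\xi)}(\xi)&\text{otherwise.}\end{cases}$$

Let $\delta\in S$ and $\gamma>\delta$. The set $C_\gamma\cap\delta$ is bounded in $\delta$. Hence $f_\gamma=_\delta f_\beta$, where $\beta=\min(C_\gamma\setminus\delta)\in[\delta,\gamma)$. By induction on $\gamma$ we get $f_\gamma=_\delta f_\delta$. So the family is coherent on $S$.

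Suppose $f$ trivializes it. We may assume $f:\kappa\to\kappa$. Choose $\delta\in S$ with $f[\delta]\subseteq\delta$. For all large $\xi\in C_\delta$ we have $f(\xi)=f_\delta(\xi)=\delta$, a contradiction. By Lemma 2.2, $\mathrm{CU}(S)$ fails. ∎

**Lemma 4.3.** *Let $S\subseteq\mathrm{Lim}(\kappa)$ be stationary. Let $\lambda\le\kappa$ be the least ordinal of uncountable cofinality such that $S\cap\lambda$ is stationary in $\lambda$. Then the subspace $[0,\lambda)$ of $\kappa_S$ is not rigid.*

*Proof.* This totally disconnected GO-space is an end of itself. Along an increasing continuous cofinal map $e:\operatorname{cf}\lambda\to\lambda$, its trace is the set of limit $\varepsilon$ with $e(\varepsilon)\in S$. The trace is stationary, and by minimality of $\lambda$ it reflects nowhere. Apply Lemma 4.2 and Theorem A. ∎

*Proof of Theorem B.* (a) Paracompact GO-spaces are rigid by Lemma 4.1 and Theorem A. If some subspace of $X$ is not paracompact, then by Lemma 4.1 and (E2) it contains a copy of some $\kappa_S$ with $S$ stationary. Lemma 4.3 gives a nonrigid subspace.

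(b) If there is no essential end, $X$ is rigid by Theorem A. If there is one, Lemma 3.1 gives a retract $\kappa_S$ with $S$ stationary. First countability forces $S\subseteq\mathrm{Cof}(\omega)$. So the ordinal $\lambda$ of Lemma 4.3 is not in $S$, and $[0,\lambda)$ is clopen in $\kappa_S$. It is therefore a nonrigid retract of $X$.

In a totally disconnected space every stationary end is essential. The remaining statements follow from Lemma 4.1 and the description of the essential ends of a set of ordinals.

(c) Let $\kappa$ be weakly compact, and let $f_\gamma:\gamma\to2$ $(\gamma\in S)$ be coherent. The $\kappa$-tree $\{f_\gamma\restriction\alpha:\alpha\le\gamma\in S\}$ has a cofinal branch, so the family is trivial by Lemma 2.1(b). Theorem A now gives the first statement.

Suppose next that $\kappa$ is regular, uncountable, and not weakly compact in $\mathbf L$. We show that $\mathrm{CU}(S)$ fails for every stationary $S\subseteq\mathrm{Lim}(\kappa)$. For $\kappa=\omega_1$ this is Lemma 4.2. For $\kappa>\omega_1$, the principle $\square(\kappa)$ holds by results of Jensen and Todorcevic [T], and $\square(\kappa)$ implies that $\mathrm{CU}_2(\kappa)$ fails [K, Corollary 3.11]. So $\mathrm{CU}(\mathrm{Lim}(\kappa))$ fails, and Lemma 2.1(c) applies. ∎

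## 5. Proof of Theorem C

Let $\omega_1\subseteq W$. A set $\mathcal X\subseteq[W]^\omega$ is *semistationary* if, for stationarily many $y\in[W]^\omega$, there is $x\in\mathcal X$ with $x\subseteq y$ and $x\cap\omega_1=y\cap\omega_1$. SSR is the following statement.

> For every cardinal $\lambda\ge\omega_2$ and every semistationary $\mathcal X\subseteq[\lambda]^\omega$, there is a set $W$ of size $\aleph_1$ with $\omega_1\subseteq W\subseteq\lambda$ such that $\mathcal X\cap[W]^\omega$ is semistationary in $[W]^\omega$.

Sakai [S] proved that under SSR every stationary subset of $\lambda\cap\mathrm{Cof}(\omega)$ reflects, for every regular $\lambda\ge\omega_2$. The game argument below is modeled on the method by which Sakai and Veličković [SV] derive failures of square principles from SSR.

By Lemma 2.1(c) we may assume $S\subseteq\mathrm{Cof}(\omega)$. Suppose that $\langle f_\delta:\delta\in S\rangle$ is coherent and nontrivial.

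**Step 1: reflection points.** Let $R$ be the set of $\alpha\in\kappa\cap\mathrm{Cof}(\omega_1)$ at which $S$ reflects. Given a club $C$, let $\alpha$ be the least point at which $S\cap C$ reflects. Then $\alpha\in C$. Also $\operatorname{cf}\alpha=\omega_1$, since otherwise Sakai's theorem, applied in $\operatorname{cf}\alpha$, would give a smaller reflection point. Thus $R$ is stationary.

Let $\alpha\in R$, and let $\gamma,\gamma'\in S$ be above $\alpha$. The set of $\xi<\alpha$ with $f_\gamma(\xi)\ne f_{\gamma'}(\xi)$ has no limit point in $S\cap\alpha$, so it is bounded in $\alpha$. Put $f_\alpha=f_{\min(S\setminus\alpha)}\restriction\alpha$. Then $f_\gamma=_\alpha f_\alpha$ for all $\gamma\in S$ above $\alpha$. Fix an increasing cofinal map $e_\alpha:\omega_1\to\alpha$.

For $\delta\in S$, $i<\omega_1$ and $\rho<\delta$, call $\alpha\in R\cap\delta$ *$(i,\rho)$-bad for $\delta$* if $f_\alpha$ and $f_\delta$ differ somewhere in $[\max\{\rho,e_\alpha(i)\},\alpha)$.

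Let $\mathcal X$ consist of the sets $x\in[\kappa]^\omega$ for which there are $i<\omega_1$ and $\delta\in S$ such that

- $x\cap\omega_1=i$ and $x\subseteq\delta$;
- for every $\rho<\delta$, some $\alpha\in x\cap R$ is $(i,\rho)$-bad for $\delta$.

Necessarily $\delta=\sup x$. We show that $\mathcal X$ contradicts SSR.

**Step 2: $\mathcal X$ does not reflect.** Let $\omega_1\subseteq W\subseteq\kappa$ with $|W|=\aleph_1$, and take $\gamma\in S$ above $\sup W$. For $\alpha\in W\cap R$ choose $j(\alpha)<\omega_1$ such that $f_\alpha=f_\gamma$ on $[e_\alpha(j(\alpha)),\alpha)$. Club many $y\in[W]^\omega$ are closed under $j$.

Suppose such a $y$ includes some $x\in\mathcal X$, with witnesses $i$ and $\delta$, and that $y\cap\omega_1=i$. Then $\delta<\gamma$, and $j(\alpha)<i$ for all $\alpha\in x\cap R$. Choose $\rho<\delta$ with $f_\delta=f_\gamma$ on $[\rho,\delta)$. Then no $\alpha\in x\cap R$ is $(i,\rho)$-bad for $\delta$, a contradiction. So $\mathcal X\cap[W]^\omega$ is not semistationary.

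**Step 3: bad points are plentiful.** *For every $i<\omega_1$ and every stationary $A\subseteq R$, there is a club $C(A,i)$ such that, whenever $\rho<\delta\in S\cap C(A,i)$, some $\alpha\in A\cap\delta$ is $(i,\rho)$-bad for $\delta$.*

Otherwise, by Fodor's lemma, a single $\rho$ is a counterexample for all $\delta$ in a stationary set $T\subseteq S$. Also $e_\alpha(i)$ has a constant value $\eta$ on some stationary $A'\subseteq A$. Put $\rho'=\max\{\rho,\eta\}$. Then $f_\alpha=f_\delta$ on $[\rho',\alpha)$ whenever $\alpha\in A'$ and $\alpha<\delta\in T$. So $\bigcup_{\alpha\in A'}f_\alpha\restriction[\rho',\alpha)$ is a function satisfying the hypothesis of Lemma 2.1(b). This contradicts nontriviality.

**Step 4: $\mathcal X$ is stationary.** Fix $F:[\kappa]^{<\omega}\to\kappa$, and write $\operatorname{cl}$ for closure under $F$. We must find a member of $\mathcal X$ closed under $F$.

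For $i<\omega_1$ consider the following game of length $\omega$. In round $n$, player I plays a club $C_n\subseteq\kappa$, and player II plays $\alpha_n\in R\cap C_n$. Player II wins if
$$\operatorname{cl}(i\cup\{\alpha_n:n<\omega\})\cap\omega_1=i. \tag{2}$$
The game is closed for II, hence determined.

Suppose that I has a winning strategy for every $i$. Since $\kappa\ge\omega_2$, an intersection of $\aleph_1$ clubs is club. So II can play one sequence $\langle\alpha_n\rangle$ against all these strategies at once. For this sequence, (2) holds for club many $i<\omega_1$, a contradiction. Fix $i$ for which II has a winning strategy.

Let $\mathcal T$ be the set of finite sequences of moves of II after which she has a winning strategy. This does not depend on the earlier moves of I. The empty sequence belongs to $\mathcal T$, and for $t\in\mathcal T$ the set $A_t=\{\alpha\in R:t^\frown\alpha\in\mathcal T\}$ is stationary. Every infinite sequence whose finite initial segments lie in $\mathcal T$ satisfies (2).

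By diagonal intersection, choose $\delta\in S$ above $\omega_1$ that is closed under $F$ and lies in $C(A_t,i)$ for all $t\in\mathcal T\cap\delta^{<\omega}$. Let $\langle\rho_n:n<\omega\rangle$ be cofinal in $\delta$. By Step 3, recursively choose
$$\alpha_n\in A_{\langle\alpha_0,\dots,\alpha_{n-1}\rangle}\cap\delta$$
that is $(i,\rho_n)$-bad for $\delta$. Then $\operatorname{cl}(i\cup\{\alpha_n:n<\omega\})$ belongs to $\mathcal X$.

Stationary sets are semistationary, so Steps 2 and 4 contradict SSR. Hence $\mathrm{CU}(S)$ holds.

**The consequences.** The statement about ordinals follows from Theorem A. Let $X\subseteq\omega_2$. By Lemma 4.2, an essential end of cofinality $\omega_1$ prevents rigidity, and the first condition in Theorem C says that there is no such end. The only other possible essential end is $X$ itself, when $X$ is stationary. Its trace equals $X$ modulo a nonstationary set. If $X\cap\mathrm{Cof}(\omega)$ is stationary, the trace satisfies CU by what we have proved. If not, CU fails by Lemma 4.2, because $\omega_2\cap\mathrm{Cof}(\omega_1)$ reflects nowhere. ∎

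In particular, $\omega_2\cap\mathrm{Cof}(\omega_1)$ is nonrigid in ZFC, while $\omega_2$ is rigid under SSR. Each has exactly one essential end, of cofinality $\omega_2$. So, under SSR, the trace in Theorem A cannot be replaced by the cofinality.

## 6. Proof of Theorem D

Each factor is a retract of the product, which gives one direction. For the other, call a space *totally rigid* if $H^1(\,\cdot\,;G)=1$ for every $G$. Rigid ordinals are totally rigid by Theorem A. We use three observations.

**(P1)** *Let $Z$ be totally rigid, with an open cover $\mathcal V$. Let $P$ be a principal $G$-bundle over $Y\times Z$, with sections over the sets $Y\times V$ $(V\in\mathcal V)$ and transition functions $g_{VV'}$. If each map $z\mapsto g_{VV'}(\cdot,z)$ is locally constant, then $P$ is trivial.*

These maps form a cocycle on $Z$ with values in the discrete group $C(Y,G)$ of continuous functions $Y\to G$. The cocycle is the coboundary of a family of locally constant maps $V\to C(Y,G)$. The corresponding continuous maps $Y\times V\to G$ trivialize $P$.

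**(P2)** *If $Y$ is compact and zero-dimensional and $Z$ is totally rigid, then $Y\times Z$ is totally rigid.*

Given a bundle and $z\in Z$, compactness provides an open neighborhood $V$ of $z$ and a finite clopen partition $\{Y_j\}$ of $Y$, with a section over each $Y_j\times V$. So there is a section over $Y\times V$. The last hypothesis of (P1) holds by the tube lemma.

**(P3)** *Let $Y$ be countably compact, let $B=\prod_{i<n}[0,\beta_i]$, and let $g:Y\times B\to G$ be continuous. Then $z\mapsto g(\cdot,z)$ is locally constant.*

First let $n=1$, and suppose local constancy fails at a limit ordinal $\delta$. By continuity, $\xi\mapsto g(\cdot,\xi)$ is then not constant on any final segment of $\delta$. Choose $\xi_0<\xi_1<\dots<\delta$ and $y_m\in Y$ with $g(y_m,\xi_{2m})\ne g(y_m,\xi_{2m+1})$. If $y$ is a cluster point of $\langle y_m\rangle$, then $g$ is discontinuous at $(y,\sup_m\xi_m)$, a contradiction. For general $n$, apply this to each coordinate in turn, absorbing the other compact factors into $Y$.

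Now let $X=\prod_{i\in I}\alpha_i$ be as in the theorem, with every factor rigid. An ordinal of cofinality $\omega$ is a topological sum of successor ordinals, and there are only finitely many such factors. So we may assume there are none. Since ordinals of cofinality $\omega_1$ are not rigid, each $\alpha_i$ is a successor or has cofinality at least $\omega_2$. Hence any $\aleph_1$ points of $X$ have a coordinatewise upper bound in $X$. In particular, every countable subset of a subproduct lies in a compact set, so every subproduct is countably compact.

For finite $I$ we prove total rigidity by induction. Write $X=Y\times\alpha$, with $Y$ totally rigid. By (P2), each bundle over $X$ has sections over the open sets $Y\times[0,\beta]$, $\beta<\alpha$. By (P3) and (P1), it is trivial.

For general $I$, let $P$ be a principal bundle over $X$. For $b\in X$ and finite $F\subseteq I$ put
$$B(b,F)=\{x\in X:x_i\le b_i\text{ for all }i\in F\}.$$
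The compact set $\prod_{i\in I}[0,b_i]$ is covered by finitely many basic clopen sets over which $P$ has sections. Making these sets disjoint gives a section over their union. The union contains $B(b,F)$, where $F$ is the union of their supports.

We claim that one finite $F$ works for all $b$. Otherwise, for each finite $F$ choose $b^F$ such that $P$ has no section over $B(b^F,F)$. There are at most $\aleph_1$ of these points, so they have an upper bound $b$. Then $P$ has no section over any $B(b,F)$, contrary to the previous paragraph.

Fix such an $F$, and put $Z=\prod_{i\in F}\alpha_i$ and $Y=\prod_{i\notin F}\alpha_i$. The space $Z$ is totally rigid by the finite case, and it is covered by the open boxes $\prod_{i\in F}[0,b_i]$. By (P3) and (P1), $P$ is trivial. ∎

## References

[BL] J. Bergfalk and C. Lambie-Hanson, *The cohomology of the ordinals I: Basic theory and consistency results*, arXiv:1902.02736.

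[D] P. Doebler, *Rado's Conjecture implies that all stationary set preserving forcings are semiproper*, J. Math. Log. 13 (2013), 1350001.

[EL] R. Engelking and D. Lutzer, *Paracompactness in ordered spaces*, Fund. Math. 94 (1977), 49–58.

[FMS] M. Foreman, M. Magidor and S. Shelah, *Martin's Maximum, saturated ideals, and non-regular ultrafilters I*, Ann. of Math. 127 (1988), 1–47.

[K] B. König, *Local coherence*, Ann. Pure Appl. Logic 124 (2003), 107–139.

[L] X. Li, *Stationary common-neighborhood properties and partition hypotheses*, arXiv:2609.25092.

[S] H. Sakai, *Semistationary and stationary reflection*, J. Symbolic Logic 73 (2008), 181–192.

[SV] H. Sakai and B. Veličković, *Stationary reflection principles and two cardinal tree properties*, J. Inst. Math. Jussieu 14 (2015), 69–85.

[T] S. Todorcevic, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987), 261–294.

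[V] N. V. Velichko, *On finite-to-one open mappings*, Proc. Steklov Inst. Math. 263, suppl. 2 (2008), S181–S190.

[ZZZ] Y. Zhou, J. Zhuang and S. Zhang, *Rigidity of ordinal spaces*, arXiv:2611.25698.
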